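\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ML}{MLdeg}

\begin{document}
\title{Maximum likelihood degrees and local maxima for phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{group-based model, maximum likelihood degree, local maxima, hyperplane arrangement}

\begin{abstract}
The parameters of an evolutionary tree are usually estimated by maximizing the likelihood. The number of complex critical points of this problem is the \emph{maximum likelihood degree} of the phylogenetic variety. We determine its logarithm asymptotically, for every group-based model and every tree. For a model with $\kappa\ge3$ states and a tree with $n$ leaves, the maximum likelihood degree is $\kappa^{(1+o(1))nd}$, where $d$ is the dimension of the variety. For two states, the number of cherries must be subtracted from $d$. We also show that on every trivalent tree the largest possible number of strict local maxima of the likelihood is $2^{\Theta(n^2)}$. This holds for all group-based models and for all time-reversible models with positive rates.
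\end{abstract}

\maketitle

\section{Introduction}

The history of a group of species is recorded in their DNA. To read it, one models the substitutions at each site of the sequences as a Markov process on a tree $T$, observed only at the leaves. The probabilities of the patterns seen at the leaves are polynomials in the entries of the transition matrices, and they parametrize the \emph{phylogenetic variety} $X_T$. The best understood varieties of this kind come from \emph{group-based models}. These include the Cavender--Farris--Neyman (CFN), Jukes--Cantor and Kimura models, and they become toric after a Fourier transform \cite{ES}.

Several algebraic degrees measure the complexity of $X_T$. Its ordinary degree is the volume of a polytope. Dinu and Vodi\v{c}ka computed it for claw trees and the groups $\ZZ_2$, $\ZZ_2\times\ZZ_2$, $\ZZ_3$ \cite{DV1}, and later treated the Jukes--Cantor model \cite{DV2}. The degree that governs statistical inference is the \emph{maximum likelihood degree} $\ML(X_T)$, the number of complex critical points of the likelihood for general data \cite{CHKS}. It depends on the probability coordinates, in which $X_T$ is not toric. Ho\c{s}ten, Khetan and Sturmfels \cite{HKS} found the value $23$ for the Jukes--Cantor tripod, and the values $92$ and $14$ for the CFN model on the claw and the trivalent tree with four leaves. Garc\'ia Puente, Garrote-L\'opez and Shehu \cite{GGS} computed further values and lower bounds for trees with at most five leaves.

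The real counterpart of this problem is older: how many local maxima can the likelihood have on one fixed tree? Steel \cite{St} showed that the maximum need not be unique, and Chor, Hendy, Holland and Penny \cite{CHHP} found large families of such examples with four leaves. Dinh and Matsen \cite{DM} showed that in the Kimura 2-parameter model there can be several maxima even when only one branch length varies. For the CFN model, the likelihood is concave near the true parameters under suitable assumptions \cite{CLR}, but for arbitrary data there is no fully polynomial approximation scheme unless $RP=NP$ \cite{FG}. To our knowledge, the growth with the number of leaves had not been determined for either the complex or the real count.

In this paper we determine both. Section~\ref{prel} fixes the models and the notation, and each of the next two sections treats one count.\\

In Section~\ref{sec:ml} we prove Theorem~\ref{thm:ml}. Let $c(T)$ be the number of \emph{cherries} of $T$, that is, of nodes of degree three adjacent to two leaves.\\

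{\bf Theorem.} Fix a group-based model with $\kappa$ states. Uniformly over all trees $T$ with $n$ leaves, as $n\to\infty$,
$$\log_\kappa \ML(X_T)=(1+o(1))\cdot n\cdot
\begin{cases}\dim X_T&\text{if }\kappa\ge3,\\ \dim X_T-c(T)&\text{if }\kappa=2.\end{cases}$$

For comparison, the ordinary degree is only $e^{O(n\log n)}$. For $\kappa=2$ it is the same for all trivalent trees with $n$ leaves \cite{BW}, whereas the maximum likelihood degree sees the shape of the tree already in the leading term of its logarithm.\\

In Section~\ref{sec:max} we prove Theorem~\ref{thm:max} and Corollary~\ref{cor:max}. They show that growth of this order is not confined to complex solutions.\\

{\bf Theorem.} Fix a group-based model, or a time-reversible model with positive rates. On every trivalent tree with $n$ leaves, the largest possible number of strict local maxima of the likelihood is $2^{\Theta(n^2)}$. For a group-based model and data with at most $m$ distinct patterns, where $n^2\le m\le\kappa^n$, it is $m^{\Theta(n)}$.\\

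These are worst-case statements, and the extremal data have very many sites. For group-based models, however, polynomially many sites already give $(\log n)^{\Omega(n)}$ local maxima, which is more than any exponential in $n$.

For the first theorem, we find a complex point at which $\kappa^{n-o(n)}$ pattern probabilities vanish, and we count the intersections of their tangent hyperplanes. The count adapts the argument of Odlyzko \cite{Od} that Zuev \cite{Zu} used to enumerate threshold functions. Intersections are turned into critical points by deletion and restriction, an idea found in \cite{Huh,GR}. For the second theorem, we add many constant sites, so that the likelihood is governed by parsimony; this device goes back to Tuffley and Steel \cite{TS}. We then make linearly many pairs of edges behave independently, each pair having exponentially many optimal positions.

\section{Preliminaries}\label{prel}

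\subsection{Trees and models}
Let $T$ be a tree with leaves $1,\dots,n$, where $n\ge5$, and with edge set $E$. Its other vertices are called \emph{nodes}, and they have degree at least three. Thus $n\le|E|\le2n-3$. The tree is \emph{trivalent} if all nodes have degree three. A \emph{pendant} edge carries the label of its leaf, and the other edges are \emph{internal}. We root $T$ at a node and direct the edges away from the root.

A model has a set of $\kappa\ge2$ states, a distribution $\pi$ at the root, and a transition matrix $M_e$ on each edge. A \emph{pattern} $\sigma$ assigns a state to each leaf. An \emph{extension} $\hat\sigma$ of $\sigma$ also assigns a state to each node. The probability of $\sigma$ is
$$p_\sigma=\sum_{\hat\sigma}\pi(\hat\sigma_{\mathrm{root}})\prod_{e=(v,w)}M_e(\hat\sigma_v,\hat\sigma_w).$$

In a \emph{group-based model}, the states form an abelian group $G$, and $\pi$ is uniform. We are given a partition $G\setminus\{0\}=G_1\sqcup\dots\sqcup G_l$ whose classes are permuted by $a\mapsto-a$. Each edge has parameters $z_e=(z_{e,1},\dots,z_{e,l})$. Put $f_e(0)=1$ and $f_e(a)=z_{e,\alpha}$ for $a\in G_\alpha$, and let $M_e(g,h)=f_e(h-g)/\sum_af_e(a)$. Then
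$$p_\sigma=\frac{P_\sigma}{P_+},\qquad P_\sigma=\sum_{\hat\sigma}\prod_{e=(v,w)}f_e(\hat\sigma_w-\hat\sigma_v),\qquad P_+=\kappa\prod_e\sum_af_e(a).$$
The partition into singletons gives the general model of the group $G$. For $\ZZ_2$ it is the CFN model. For $\ZZ_2\times\ZZ_2$ and $l=1,2,3$ we get the Jukes--Cantor and the two Kimura models. Put $d=l|E|$. The variety $X_T\subset\CC^{G^n}$ is the closure of the image of the rational map $p=(p_\sigma)$ on $\CC^d$. We write a tangent vector $v\in\CC^d$ as a family of functions $v_e\colon G\to\CC$ that are constant on the classes and satisfy $v_e(0)=0$.

In a \emph{time-reversible model with positive rates}, we fix a positive distribution $\pi$ and a matrix $Q$ with positive off-diagonal entries and zero row sums, such that $\pi(g)Q_{gh}=\pi(h)Q_{hg}$. Each edge has one parameter, its length $z_e$, and $M_e=\exp(z_eQ)$. Here we put $l=1$.

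In both cases, moving the root at most permutes the parameters. The model is fixed throughout, and the constants in $O(\cdot)$ may depend on it.

The next lemma is a standard consequence of the Fourier transform $\hat f(\chi)=\sum_af(a)\chi(a)$. In this lemma only, nodes of degree two are allowed.

\begin{Lemma}\label{fourier}
Suppose that no $\hat f_e$ takes the value zero, and that the derivative of the vector $(P_\sigma)_\sigma$ in the direction $v$ is a multiple of $(P_\sigma)_\sigma$. Then $v_e=0$ for every edge $e$ that is not incident to a node of degree two.
\end{Lemma}
\begin{proof}
Choose characters $\chi_1,\dots,\chi_n$ of $G$ uniformly at random subject to $\prod\chi_i=1$. Let $\chi_e$ be the product of the $\chi_i$ over the leaves below $e$. Then $\sum_\sigma P_\sigma\prod_i\chi_i(\sigma_i)=\kappa\prod_e\hat f_e(\chi_e)$, so the sum $\sum_e\hat v_e(\chi_e)/\hat f_e(\chi_e)$ is constant. Group its terms according to the partition of the leaves defined by $e$. Each $\chi_e$ is uniform, and $\chi_e,\chi_{e'}$ are independent when the two partitions differ. Hence the variances of the groups add up to zero, and each group is constant. An edge as in the statement is alone in its group, so $v_e$ is a multiple of $f_e$. Since $v_e(0)=0$, it is zero.
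\end{proof}

In particular, $p$ is an immersion at $z=0$, and $\dim X_T=d$.

\subsection{Critical points of the likelihood}
\emph{Data} are non-negative integers $u_\sigma$, the numbers of sites showing each pattern. The log-likelihood is $\ell_u=\sum u_\sigma\log p_\sigma$. Its local maxima are always taken in the open set $\RR_{>0}^d$ of parameters.

More generally, let $Y$ be a smooth irreducible complex variety and $\Phi$ a finite family of regular functions on $Y$. Let $Y_\Phi$ be the set where none of them vanishes. We call $\Phi$ \emph{spanning} if the differentials of its members span the cotangent space at every point of $Y_\Phi$. This property passes to smooth subvarieties. For a spanning family with $Y_\Phi\neq\emptyset$, the set
$$\Lambda=\Big\{(y,u)\in Y_\Phi\times\CC^\Phi:\ y\text{ is a critical point of }\sum_{\varphi\in\Phi} u_\varphi\log\varphi\Big\}$$
is a vector bundle over $Y_\Phi$, so it is smooth and irreducible, of dimension $|\Phi|$. Therefore, for general $u$, the critical points are finite in number, are nondegenerate, and avoid any given proper closed subset of $Y$. We denote their number by $\mu(Y,\Phi)$, and we put $\mu(Y,\Phi)=0$ if $Y_\Phi=\emptyset$. Nondegenerate critical points persist when $u$ is perturbed, so no $u$ has more than $\mu(Y,\Phi)$ of them.

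\begin{Definition}[\cite{CHKS,HKS}]
The maximum likelihood degree $\ML(X_T)$ is the number $\mu(Y,\Phi)$, where $Y$ is the smooth locus of $X_T$ and $\Phi$ is the family of coordinates $p_\sigma$.
\end{Definition}

For general $u$, a dominant rational map $\CC^d\dashrightarrow X_T$ of degree $k$ thus produces $k\cdot\ML(X_T)$ nondegenerate critical points on any sufficiently small dense open set. By B\'ezout's theorem, the map $p$ has degree at most $|E|^d=e^{O(n\log n)}$.

\begin{Lemma}\label{bezout}
Consider $m$ polynomials in the first $d'$ coordinates of $\CC^d$ and $k\ge1$ polynomials in all coordinates, each of degree at most $D$. A linear combination of their logarithms, plus a linear function, has at most $((m+k)D)^{d'}(kD)^{d-d'}$ nondegenerate critical points.
\end{Lemma}
\begin{proof}
After clearing denominators, the first $d'$ critical equations have degree at most $(m+k)D$, and the others have degree at most $kD$. B\'ezout's theorem bounds the number of isolated solutions.
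\end{proof}

\section{Maximum likelihood degrees of \texorpdfstring{$X_T$}{XT}}\label{sec:ml}

In this section the model is group-based. The idea is the following. If the $\kappa^n$ hypersurfaces $p_\sigma=0$ were in general position, any $d$ of them would meet, and each intersection would account for a critical point. They are far from being in general position, but we will show that enough of their intersections are distinct.

For $\kappa\ge3$ we call every edge \emph{useful}. For $\kappa=2$ an edge is useful if neither of its sides contains exactly two leaves. Let $\delta(T)$ be $l$ times the number of useful edges. So $\delta(T)=d$ for $\kappa\ge3$ and $\delta(T)=d-c(T)$ for $\kappa=2$, and in both cases $\delta(T)\ge n$.

\begin{Lemma}\label{upper}
We have $\log_\kappa\ML(X_T)\le n\,\delta(T)+O(n\log n)$.
\end{Lemma}
\begin{proof}
For $\kappa\ge3$, apply Lemma~\ref{bezout} with $d'=d$ to the polynomials $P_\sigma$ and $P_+$.

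For $\kappa=2$ we use the star--triangle transformation. Consider a cherry with leaves $i,k$, whose third neighbour has the state $g$. Summing over the state of the cherry gives a function of $(a,b)=(\sigma_i-g,\sigma_k-g)\in\{0,1\}^2$. For general parameters it has no zeros, so it is proportional to $x^a(x')^by^{|a-b|}$ for some $x,x',y\in\CC^*$. Do this at all cherries. Then $P_\sigma$ is proportional to $P'_\sigma\prod y_j$, where the product runs over the cherries whose leaves differ in $\sigma$, and $P'_\sigma$ is the polynomial of the tree in which the internal edge at each cherry is contracted. After normalization, this is another dominant map $\CC^d\dashrightarrow X_T$. The $P'_\sigma$ involve only $d'=d-c(T)$ of the variables. Apply Lemma~\ref{bezout}, taking the $y_j$ and the normalizing sum as the remaining polynomials.
\end{proof}

\subsection{Producing critical points}
In the next two lemmas, $\Phi$ is a spanning family on a smooth irreducible variety $Y$. The first lemma is a form of deletion and restriction, compare \cite{Huh,GR}.

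\begin{Lemma}\label{delres}
Let $\psi$ be a nonzero regular function on $Y$. Then $\mu(Y,\Phi\cup\{\psi\})\ge\mu(Y,\Phi)$. If $H\subset Y$ is a smooth irreducible locally closed hypersurface along which $\psi=0$ and $d\psi\ne0$, then
$$\mu(Y,\Phi\cup\{\psi\})\ge\mu(Y,\Phi)+\mu(H,\Phi).$$
\end{Lemma}
\begin{proof}
Let $F=\sum u_\varphi\log\varphi$ with $u$ general. The critical points of $F$ avoid $\psi=0$, so they persist as nondegenerate critical points of $F+\eta\log\psi$ for small $\eta$. Near a critical point of $F|_H$, take local coordinates $(\psi,y)$. This point is not critical for $F$, so $\partial_\psi F\ne0$ there. The critical equations of $F+\eta\log\psi$ are
$$\eta+\psi\,\partial_\psi F=0,\qquad\partial_yF=0.$$
For $\eta=0$ our point is a solution. The Jacobian there is block triangular, with the invertible blocks $\partial_\psi F$ and $\partial_y^2F$. For small $\eta\ne0$ we get a nondegenerate solution nearby, and it has $\psi\neq0$.
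\end{proof}

The first part of the next lemma is the analogue for tori of a classical fact on subvarieties of abelian varieties, see \cite{Ue}.

\begin{Lemma}\label{torus}
Suppose that $Y_\Phi\neq\emptyset$.
\begin{enumerate}
\item If $\mu(Y,\Phi)=0$, then the closure $V$ of the image of $Y_\Phi$ in $(\CC^*)^\Phi$ is invariant under a nontrivial one-parameter subgroup $\CC^*\to(\CC^*)^\Phi$.
\item If $\mu(Y,\Phi)>0$ and $\Phi_0\subset\Phi$ is spanning, then $\mu(Y,\Phi_0\cup C)>0$ for some $C\subset\Phi$ with $|C|\le\dim Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The form $\sum u_\varphi\,d\log\varphi$ vanishes on $\Lambda$, hence so does $\sum du_\varphi\wedge d\log\varphi$. Let $\Delta$ be the closure of the image of $\Lambda$ in $\CC^\Phi$. It has some codimension $k>0$. For general $u\in\Delta$, the fibre over $u$ is smooth of dimension $k$, and $\Lambda\to\Delta$ is a submersion along it. By the vanishing of the two-form, the injective map $(d\log\varphi)_\varphi$ sends every tangent space of the fibre into $(T_u\Delta)^\perp$, and hence onto it. So the image of the fibre is locally a coset of the analytic subgroup $\exp((T_u\Delta)^\perp)$.

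Let $V'$ be the closure of the image of a component of the fibre. For $h$ in this subgroup and close to the identity, $hV'\cap V'$ has dimension $k$, so $hV'=V'$. The stabilizer of $V'$ is therefore an algebraic group of positive dimension, and it contains a one-parameter subgroup. Thus a general point of $V$ has its orbit under some one-parameter subgroup contained in $V$. For each subgroup this is a closed condition on the point, and there are countably many subgroups. So one of them preserves $V$.

(2) Let $y$ be a nondegenerate critical point for some $u$. Choose $\dim Y$ members of $\Phi_0$ with independent differentials at $y$. The vectors $u$ for which $y$ is critical are linearly parametrized by the coefficients of all the other members. The determinant of the Hessian at $y$ is a nonzero polynomial of degree at most $\dim Y$ in these coefficients. Let $C$ index the variables in one of its monomials, and set the other variables to zero.
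\end{proof}

\subsection{A point where many probabilities vanish}
Fix a large integer $L$, and let $n$ be large in terms of $L$. Only constants written as $O_L(\cdot)$ may depend on $L$.

We cut $E$ into subtrees, called \emph{blocks}. As long as at least $L$ edges remain, take a lowest vertex with at least $L$ remaining edges below it. Each branch below this vertex has at most $L$ edges, so some of the branches have between $L$ and $2L$ edges in total. We remove them as one block. The edges left at the end form the last block. There are $O(n/L)$ blocks. Each meets the later ones in a single vertex, so there are $O(n/L)$ pairs consisting of a block and a vertex that it shares with another block.

The tree has two disjoint pairs of leaves, say $1,2$ and $3,4$, such that each pair has a common neighbour. We declare these four leaves and $\kappa$ others to be \emph{special}. In the $j$-th block we declare fewer than $2\kappa$ further leaves special, so that the set $A_j$ of its remaining leaves is either empty or has size divisible by $\kappa$ and at least $2\kappa$. The leaves in the sets $A_j$ are \emph{active}. There are $O(n/L)$ special leaves. We give each of them a state $g_i\in G$, in such a way that all states are used, $g_1\ne g_2$ and $g_3\ne g_4$.

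Let $\cS$ be the set of patterns $\sigma$ such that $\sigma_i=g_i$ for all special $i$, and all states occur equally often in each $A_j$. The central multinomial coefficient is the largest one, so there are at least $\kappa^{|A_j|}/(2L+1)^\kappa$ choices on $A_j$. Hence
\begin{equation}\label{sizeS}
\log_\kappa|\cS|\ge n-O(n\log L/L).
\end{equation}
Let $\cN$ be the set of patterns $\rho\circ\sigma$, where $\sigma\in\cS$ and $\rho$ is any permutation of the set $G$. Let $\cK$ be the set of patterns $\tau$ with $\tau_1=\tau_2$ or $\tau_3=\tau_4$.

We define $B\subset\CC^d$ by the following conditions:
\begin{itemize}
\item $z_e=0$ for every internal edge $e$;
\item $z_i=(1/t_i,\dots,1/t_i)$ with $t_i\in\CC^*$, for every leaf $i$;
\item the $t_i$ with $i\in A_j$ have a common value $\theta_j$;
\item $\sum_{g\in G}R(g)=0$, where $R(g)$ is the product of the $t_i$ over the special leaves with $g_i=g$.
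\end{itemize}
The $R(g)$ are squarefree monomials in disjoint nonempty sets of variables. So their sum is irreducible, and $B$ is irreducible. Its equation can be solved for any one special $t_i$.

\begin{Lemma}\label{base}
\begin{enumerate}
\item The polynomial $P_\tau$ vanishes on $B$ if and only if $\tau\in\cN$.
\item For every $\tau\in\cK$, the closure of $B$ contains a point with non-negative coordinates at which $p_\tau>0$. In particular, $\cK\cap\cN=\emptyset$.
\item At a general point of $B$ we have $P_+\neq0$, and the differentials $dp_\tau$ with $\tau\in\cK$ span the cotangent space of $\CC^d$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) On $B$, only the extensions that are constant on the nodes contribute. So
$$P_\tau=\prod_it_i^{-1}\cdot\sum_{g\in G}\ \prod_{i:\,\tau_i=g}t_i.$$
The last sum has degree at most one in each special variable. It vanishes on $B$ exactly when it equals $\sum R(g)$ times a polynomial in the $\theta_j$. Comparing monomials, we see that this means $\tau\in\cN$.

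(2) Suppose that $\tau_1=\tau_2$; the other case is symmetric. Put $t_i=1$ for all $i>2$. The equation of $B$ becomes $t_1+t_2+\kappa-2=0$. Letting $t_1\to\infty$, we reach a non-negative point with $z_1=z_2=0$, at which $P_\tau=1$.

(3) The Fourier coefficients of the function $(1,x,\dots,x)$ are $1+(\kappa-1)x$ and $1-x$. None of $t_i$, $t_1t_2$, $t_3t_4$ is constant on $B$. So at a general point, all Fourier coefficients of the $f_e$, of $f_1f_2$ and of $f_3f_4$ are nonzero. In particular $P_+\ne0$.

Let $dp_\tau(v)=0$ for all $\tau\in\cK$. The $P_\tau$ with $\tau_1=\tau_2$ are the polynomials of the tree in which the leaves $1,2$ are replaced by one leaf, with the function $f_1f_2$. By Lemma~\ref{fourier}, $v$ is supported on the edges $1,2$ and, if their common node is a cherry, on its third edge. The same holds for $3,4$. Since $n\ge5$, these two sets of edges are disjoint, so $v=0$.
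\end{proof}

\subsection{The tangent hyperplanes}
Fix a general point $z^*\in B$. There $R$ is a general function on $G$ with sum zero. So it takes $\kappa$ distinct values, and $\hat R(\chi)\ne0$ for every nontrivial character $\chi$.

For $\tau\in\cN$, let $\lambda_\tau$ be the differential of $P_\tau$ at $z^*$, divided by $\prod_it_i^{-1}\prod_j\theta_j^{|A_j|/\kappa}$. Up to a nonzero factor, it equals $dp_\tau$. For $\sigma\in\cS$, differentiating edge by edge gives
\begin{equation}\label{lambda}
\lambda_\sigma(v)=\sum_{i=1}^n\sum_gR(g)\frac{v_i(\sigma_i-g)}{f_i(\sigma_i-g)}
+\sum_{e\text{ internal}}\ \sum_{g\ne h}v_e(h-g)R_e^+(g)R_e^-(h)\,\theta_j^{\,n_e(h)-n_e(g)}.
\end{equation}
Here $R=R_e^+R_e^-$ is the factorization according to the special leaves above and below $e$. The index $j$ is that of the block containing $e$, and $n_e(g)$ is the number of leaves of $A_j$ below $e$ that have the state $g$ in $\sigma$. The other blocks do not appear, because each of them lies on one side of $e$ and has all states equally often on its active leaves. So \emph{the term of an edge in the $j$-th block depends only on $\sigma|_{A_j}$}.

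Let $v^i$ be the tangent vector supported on the edge $i$ and equal to $f_i$ away from $0$. Since $\sum R(g)=0$, we have
\begin{equation}\label{leaf}
\lambda_{\rho\circ\sigma}(v^i)=-R(\sigma_i)\qquad\text{for all }\sigma\in\cS\text{ and all permutations }\rho.
\end{equation}

For $A_j\ne\emptyset$, let $T_j$ be the subtree spanned by $A_j$, with the vertices of degree two suppressed. For every useful internal edge of $T_j$, we \emph{select} one edge of $T$ on the corresponding path. We also select the pendant edges of all leaves of $A_j$ but one. All these edges lie in the $j$-th block. Let $W_j$ be the space of tangent vectors supported on them, and put $W_j=0$ if $A_j=\emptyset$.

\begin{Lemma}\label{dimension}
We have $\sum_j\dim W_j\ge\delta(T)-O(n/L)$.
\end{Lemma}
\begin{proof}
Take the $j$-th block and attach three new leaves to each vertex that it shares with another block. The resulting tree has no vertices of degree two, and the edges of the block that were useful in $T$ are useful in it. We obtain $T_j$ from it by deleting the new and the special leaves one at a time, suppressing vertices of degree two. Over all blocks, there are $O(n/L)$ deletions.

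One deletion removes at most two edges. It makes a useful edge useless only if one side of that edge consisted of three leaves, among them the deleted one. In a tree with at least six leaves there is at most one such edge. So each deletion costs $O(1)$ useful edges.
\end{proof}

\begin{Lemma}\label{rank}
If $v\in W_j$ is nonzero, then $\lambda_\sigma(v)$ is not constant in $\sigma\in\cS$.
\end{Lemma}
\begin{proof}
Suppose that it is constant, and let $e$ be a selected internal edge. Choose distinct leaves $i,k\in A_j$ below $e$ and $i',k'\in A_j$ above $e$, such that $e$ is the only selected edge lying on both paths $ii'$ and $kk'$. For states $a\ne a'$, choose $\sigma\in\cS$ with $\sigma_i=\sigma_k=a$ and $\sigma_{i'}=\sigma_{k'}=a'$. This is possible because $|A_j|\ge2\kappa$. By swapping the states of $i,i'$, of $k,k'$, or both, we get three more patterns in $\cS$. In the alternating sum of \eqref{lambda} over the four patterns, all edges except $e$ cancel. Let $\xi\colon G\to\ZZ$ be equal to $1$ at $a'$, to $-1$ at $a$, and to $0$ elsewhere. We obtain
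\begin{equation}\label{swap}
\sum_{g\ne h}v_e(h-g)R_e^+(g)R_e^-(h)\,\theta_j^{\,n_e(h)-n_e(g)}\big(1-\theta_j^{\,\xi(h)-\xi(g)}\big)^2=0.
\end{equation}
We claim that at a general point of $B$ these linear equations force $v_e=0$.

Let $\kappa\ge3$. Having full rank is an open condition, so we may divide the equations by $(\theta_j-1)^2$ and specialize to $\theta_j=1$. They then say that the quadratic form
$$\xi\mapsto\sum_{g\ne h}v_e(h-g)R_e^+(g)R_e^-(h)\big(\xi(h)-\xi(g)\big)^2$$
vanishes on all differences of two basis vectors of $\CC^G$. By polarization it vanishes on all vectors with sum zero. It does not change when a constant is added to $\xi$, so it is identically zero. With $\omega=R_e^+/R_e^-$, its off-diagonal coefficients give
$$v_e(b)\,\omega(g)+v_e(-b)\,\omega(g+b)=0\qquad\text{for all }g\in G\text{ and }b\ne0.$$
If $v_e(b)\ne0$, then $\omega(g+b)/\omega(g)$ does not depend on $g$, so it is a $\kappa$-th root of unity. But $\omega(b)/\omega(0)$ is a nonconstant Laurent monomial in the special $t_i$ with $g_i\in\{0,b\}$. These variables are independent on $B$, because there is a third state. This is a contradiction.

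Let $\kappa=2$, $a=0$ and $a'=1$. Let $x$ be the number of ones minus the number of zeros on the leaves of $A_j\setminus\{i,k\}$ below $e$. Then \eqref{swap} reads
$$v_e(1)\,(\theta_j-\theta_j^{-1})^2\big(R_e^+(0)R_e^-(1)\theta_j^{\,x}+R_e^+(1)R_e^-(0)\theta_j^{-x}\big)=0.$$
Each side of $e$ contains at least three leaves of $A_j$, so we can choose $\sigma$ with $x\ne0$. Since $\theta_j$ is general, the claim follows.

Thus $v$ is supported on pendant edges, and $\lambda_\sigma(v)=\sum_{i\in A_j}\phi_i(\sigma_i)$, where $\phi_i$ is the convolution of $R$ and $v_i/f_i$. For the unselected leaf, $\phi_i=0$. Swapping states with this leaf shows that every $\phi_i$ is constant. As $\hat R(\chi)\ne0$ for $\chi\neq1$, the function $v_i/f_i$ is constant too. It vanishes at $0$, so $v=0$.
\end{proof}

We call $I\subset\cN$ \emph{independent} if the forms $\lambda_\sigma$, $\sigma\in I$, are linearly independent. Its \emph{closure} is the set of all $\tau\in\cN$ with $\lambda_\tau$ in their span. The proof of the next lemma follows the method of \cite{Od}.

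\begin{Lemma}\label{count}
There are integers $r\le d$ and $M\le n^{O_L(1)}$ such that the number of independent sets of size $r$ whose closure has at most $M$ elements is at least
$$\kappa^{\,n\delta(T)-O(n^2\log L/L)-O_L(n\log n)}.$$
\end{Lemma}
\begin{proof}
At least $n/(4L)$ blocks have active leaves. Set aside a set $J$ of $\lceil n/L^2\rceil$ of them, and put $W=\bigoplus_{j\notin J}W_j$ and $r=\dim W$. Since $\dim W_j\le2lL$, Lemma~\ref{dimension} gives $r\ge\delta(T)-O(n/L)$.

Choose $\sigma^1,\dots,\sigma^r\in\cS$ independently and uniformly. The restrictions of each of them to the different sets $A_j$ are independent. Let $0\ne v\in W$, and condition on all blocks except one in which $v$ has a nonzero component. By Lemma~\ref{rank}, $\lambda_{\sigma^k}(v)\ne0$ with probability at least $\kappa^{-2L}$. Apply this successively for $k=1,\dots,r$, each time to a vector killed by the previous forms. With probability at least $\kappa^{-2Lr}$, the forms $\lambda_{\sigma^k}$ restrict to a basis of $W^*$. This event depends only on the blocks outside $J$. We condition on any values of these blocks for which it holds.

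For each $\tau\in\cN$, there are now unique numbers $\alpha_k$ such that $\lambda_\tau=\sum\alpha_k\lambda_{\sigma^k}$ on $W$. Put $s=\kappa^{4L^2}$, and suppose that at least $s$ of the $\alpha_k$ are nonzero. Pick one active leaf $i$ in each block of $J$. If $\tau$ lies in the closure of $\{\sigma^1,\dots,\sigma^r\}$, then by \eqref{leaf} each of these leaves satisfies
$$\sum_k\alpha_kR(\sigma_i^k)=-\lambda_\tau(v^i).$$
The states $\sigma_i^k$ are independent and uniform in $G$. Generate each of them by choosing first a pair of distinct states and then one member of the pair. Given the pairs, the left-hand side is a constant plus a sum of at least $s$ nonzero numbers with independent random signs. By the Littlewood--Offord lemma of Erd\H{o}s \cite{Er}, such a sum takes any given value with probability at most $s^{-1/2}$. So $\tau$ lies in the closure with probability at most $s^{-|J|/2}\le\kappa^{-2n}$.

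As $|\cN|\le\kappa^n$, with conditional probability at least $1/2$ every $\tau$ in the closure has $\lambda_\tau$ in the span of fewer than $s$ of the forms $\lambda_{\sigma^k}$. There are at most $d^s$ such spans. A subspace of $\CC^n$ of dimension less than $s$ contains at most $\kappa^s$ vectors with all entries in a given set of size $\kappa$. By \eqref{leaf} and the injectivity of $R$, each span therefore accounts for at most $\kappa!\,\kappa^s$ patterns $\tau$. Put $M=\kappa!\,(\kappa d)^s$. We have found at least $\frac12\kappa^{-2Lr}|\cS|^r/r!$ sets as required, and \eqref{sizeS} finishes the proof.
\end{proof}

\subsection{From hyperplanes to critical points}
From now on we identify a pattern $\tau$ with the function $p_\tau$. Let $\Phi_0=G^n\setminus\cN$. Let $U\subset\CC^d$ be the open set on which $P_+\neq0$, no member of $\Phi_0$ vanishes, and the differentials of the members of $\cK$ span the cotangent space. By Lemma~\ref{base}, $z^*\in U$ and $\Phi_0$ is spanning on $U$.

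For an independent set $I$, consider the points of $U$ at which the members of $I$ vanish and have independent differentials. They form a smooth variety. Let $Y_I$ be its component through $z^*$. Every pattern that vanishes identically on $Y_I$ lies in the closure of $I$.

\begin{Lemma}\label{positive}
For every independent $I$ there is $C_I\subset\cN$ with $|C_I|\le d$ and $\mu(Y_I,\Phi_0\cup C_I)>0$.
\end{Lemma}
\begin{proof}
Let $\Phi$ consist of all patterns that do not vanish identically on $Y_I$. By Lemma~\ref{torus}(2), it is enough to prove that $\mu(Y_I,\Phi)>0$. Otherwise, by Lemma~\ref{torus}(1), the closure $V$ of $p(Y_I)$ in $\CC^{G^n}$ is invariant under an action $p_\tau\mapsto t^{a_\tau}p_\tau$ of $\CC^*$, with $a_\tau\neq0$ for some $\tau\in\Phi$.

The variety $Y_I$ contains a neighbourhood of $z^*$ in $B$, so its closure contains the closure of $B$. Hence $V$ contains the image $p^\circ$ of each of the points from Lemma~\ref{base}(2). The coordinates add up to one on $V$, so $\sum_\tau p_\tau^\circ t^{a_\tau}=1$ for all $t$. Since $p^\circ$ is non-negative, $a_\tau=0$ whenever $p_\tau^\circ>0$. Thus $a_\tau=0$ for all $\tau\in\cK$.

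A general orbit meets $p(Y_I)$ in an infinite set, on which all coordinates from $\cK$ are constant. This is impossible, because these coordinates define an immersion of $U$, and its fibres are finite.
\end{proof}

We can now prove the first main result.

\begin{Theorem}\label{thm:ml}
For every group-based model with $\kappa$ states,
$$\log_\kappa\ML(X_T)=(1+o(1))\,n\,\delta(T)$$
as $n\to\infty$, uniformly over all trees $T$ with $n$ leaves.
\end{Theorem}
\begin{proof}
The upper bound is Lemma~\ref{upper}. For the lower bound, order $\cN$ and identify it with $\{1,\dots,|\cN|\}$. Put $\Phi_k=\Phi_0\cup\{1,\dots,k\}$ and $\min\emptyset=|\cN|+1$. Call an independent set $I$ \emph{admissible} if every pattern outside $I$ that vanishes identically on $Y_I$ comes after all elements of $I$. Let
$$a_j=\sum_{I\text{ admissible},\ |I|=j}\mu(Y_I,\Phi_{\min I-1}).$$
If $I$ is admissible, no $k<\min I$ vanishes identically on $Y_I$. Applying Lemma~\ref{delres} to these $k$ one after another gives
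$$\mu(Y_I,\Phi_{\min I-1})\ge\sum_{\substack{k<\min I\\ I\cup\{k\}\text{ independent}}}\mu(Y_{I\cup\{k\}},\Phi_{k-1}).$$
Removing the first element of an admissible set leaves an admissible set, since the variety becomes larger and the removed pattern does not vanish identically on it. Hence $a_0\ge a_1\ge\dots\ge a_r$, where $r$ is taken from Lemma~\ref{count}.

Now choose the order at random. Let $I$ be one of the sets counted in Lemma~\ref{count}, and let $D_I$ be the set of the other patterns that vanish identically on $Y_I$. The sets $C_I$, $I$, $D_I$ are disjoint. Their union has at most $M+d$ elements, and $|C_I|+|I|\le2d$. So with probability at least $(M+d)^{-2d}=e^{-O_L(n\log n)}$, the set $C_I$ precedes $I$ and $I$ precedes $D_I$. In that case $I$ is admissible, and it contributes at least one to $a_r$ by Lemmas~\ref{positive} and~\ref{delres}.

The number $a_0=\mu(U,G^n)$ does not depend on the order, and it is at most $|E|^d\,\ML(X_T)$. Taking expectations, we obtain
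$$\log_\kappa\ML(X_T)\ge n\,\delta(T)-O(n^2\log L/L)-O_L(n\log n).$$
Since $\delta(T)\ge n$ and $L$ can be arbitrarily large, the theorem follows.
\end{proof}

\begin{Corollary}
For the general model of an abelian group $G\neq0$ on the claw tree with $n$ leaves, the maximum likelihood degree is $|G|^{(|G|-1+o(1))n^2}$. On trivalent trees it is
$$4^{(2+o(1))n^2},\qquad4^{(4+o(1))n^2},\qquad4^{(6+o(1))n^2}$$
for the Jukes--Cantor, Kimura 2-parameter and Kimura 3-parameter models. For the CFN model it is $2^{(2+o(1))n^2}$ on caterpillars, and $2^{(3/2+o(1))n^2}$ on trivalent trees with $n/2$ cherries.
\end{Corollary}

\section{Local maxima of the likelihood on trivalent trees}\label{sec:max}

In this section $T$ is trivalent, $n$ is large, and the model is either group-based or time-reversible with positive rates. We first describe the idea. Suppose that the pendant edges have length of order $\eps$ and the internal edges have length of order $\eps^2$. For suitable pairs of internal edges, with rescaled lengths $y$ and $y'$, there are patterns whose probability is essentially proportional to $r^2+yy'$. By changing the pattern at distant leaves, we can give $r$ exponentially many widely spaced values. Each value creates its own maximum in $(y,y')$, and different pairs do not interact.

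Call one of the states $0$. The lower bound uses only the following properties, which both kinds of models have. The matrix $M_e=M(z_e)$ is analytic near $z_e=0$, and $M(0)$ is the identity. Each off-diagonal entry is a positive multiple of one parameter $z_{e,\alpha}$, up to terms of second order. Each $\alpha$ occurs in this way in some entry $(0,a_\alpha)$. Consequently, the entry $(0,0)$ is $1-\sum_\alpha\nu_\alpha z_{e,\alpha}$ up to terms of second order, with all $\nu_\alpha>0$.

\subsection{Preparing the tree}
To \emph{prune} a cherry means to delete its two leaves, so that it becomes a leaf itself. A node or an edge of a rooted tree is \emph{odd} or \emph{even} according to the number of leaves below it.

\begin{Lemma}\label{prune}
In a rooted binary tree with $k\ge2$ leaves, one can prune some of the cherries so that the number of leaves has a prescribed parity and at least $k/4-1$ nodes are odd.
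\end{Lemma}
\begin{proof}
Prune a set of cherries chosen uniformly among those that give the prescribed parity. At least $k/2-1$ nodes are not cherries, and each of them has a cherry below it. If such a node does not have all cherries below it, it is odd with probability $1/2$. The remaining ones form a path, along which the parity alternates. So the expected number of odd nodes is at least $(k/2-2)/2$.
\end{proof}

Some edge of $T$ has at least $n/3$ leaves on each side. Root $T$ at one of its ends. On each side, keep descending to the larger child until at most $n/4$ leaves remain. This gives two disjoint subtrees $C$ and $C'$, each with more than $n/8$ and at most $n/4$ leaves. Prune them by Lemma~\ref{prune}, so that both $C$ and the whole pruned tree $T'$ have an even number of leaves. Note that every internal edge of $T'$ has at least three leaves of $T'$ above it.

Every node of $T'$ meets zero or two odd edges, and all pendant edges are odd. So the odd edges form disjoint paths that match the leaves of $T'$ in pairs. We call them \emph{odd paths}. None of them leaves $C$, and at most one leaves $C'$. Hence at least $n/4-1$ odd paths lie outside $C\cup C'$. Given an integer $b$ with $1\le b\le n/4-1$, fix such paths $\Gamma_0,\dots,\Gamma_{b-1}$ and mark one end of each.

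An odd node $v$ lies on an odd path $\Gamma(v)$, and exactly one of the two edges directly below it is even. We denote this edge by $e(v)$; it is internal in $T'$. Fix $N=\lceil n/32-1\rceil$ disjoint pairs $(v,v')$ of odd nodes with $v\in C$ and $v'\in C'$.

The internal edges of $T'$ are called \emph{heavy} and get the weight $2$. All other edges of $T$ are \emph{light} and get the weight $1$. We substitute
$$z_e=\eps x_e\ \text{ for light }e,\qquad z_e=\eps^2y_e\ \text{ for heavy }e.$$
An edge is \emph{changed} in an extension if its ends have different states. The \emph{weight} of the extension is the total weight of its changed edges. An extension of weight $w$ contributes $\eps^w$ times a monomial with a positive coefficient, up to terms of higher order. In the expansions below, the tree is fixed, $x$ and $y$ are positive, and the remainders are analytic in $(\eps,x,y)$ near $\eps=0$.

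\subsection{The patterns}
We use patterns of three kinds. The symbol $h(x)$ stands for various functions of $x$ alone, and ``const'' stands for a term that depends neither on $x$ nor on $y$.

The first is the \emph{constant pattern} $\mathbf 0$. Its nonconstant extensions change at least three edges. Therefore
\begin{equation}\label{const}
\log p_{\mathbf0}=\mathrm{const}-\eps\sum_{e,\alpha}\nu_\alpha x_{e,\alpha}-\eps^2\sum_{e,\alpha}\nu_\alpha y_{e,\alpha}+\eps^2h(x)+O(\eps^3).
\end{equation}

The \emph{split pattern} $\sigma(e,\alpha)$ has the state $a_\alpha$ below $e$ and the state $0$ elsewhere. If an extension of it changes a single edge, this edge is $e$. So for a light edge,
\begin{equation}\label{light}
\log p_{\sigma(e,\alpha)}=\mathrm{const}+\log x_{e,\alpha}+\eps h(x)+O(\eps^2).
\end{equation}
For a heavy edge $e$, there is a second extension of weight $2$ precisely when only two leaves $i,k$ of $T'$ lie below $e$. It changes their two pendant edges. In this case let $\beta_{e,\alpha}(x)$ be the appropriate positive multiple of $x_{i,\alpha}x_{k,\alpha}$, and otherwise let it be zero. Then
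\begin{equation}\label{heavy}
\log p_{\sigma(e,\alpha)}=\mathrm{const}+\log\tilde y_{e,\alpha}+O(\eps),\qquad\text{where }\tilde y_{e,\alpha}=y_{e,\alpha}+\beta_{e,\alpha}(x).
\end{equation}

Finally, let $(v,v')$ be one of the fixed pairs, and put $a=a_1$. A \emph{pair pattern} for $(v,v')$ is obtained as follows:
\begin{itemize}
\item all leaves below $e(v)$ and $e(v')$ get the state $a$;
\item the four ends of $\Gamma(v)$ and $\Gamma(v')$ get the state $0$;
\item each remaining odd path gets the state $0$ at one end and the state $a$ at the other.
\end{itemize}
Both leaves of a pruned cherry get the state of the corresponding leaf of $T'$. Let $k$ be the number of paths in the last item. They include $\Gamma_0,\dots,\Gamma_{b-1}$.

\begin{Lemma}\label{pair}
For a pair pattern $\sigma$ we have
$$p_\sigma=\eps^{k+4}\big(A(x)+A'(x)\,\tilde y_{e(v),1}\,\tilde y_{e(v'),1}+O(\eps)\big).$$
Here $A$ is a monomial with one variable for each leaf of $T'$ in the state $0$, and $A'$ is a monomial with one variable for each leaf of $T'$ in the state $a$ that is not below $e(v)$ or $e(v')$. Their coefficients are positive and depend only on $k$.
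\end{Lemma}
\begin{proof}
To the $k$ paths above we add four more. Two of them start at the ends of $\Gamma(v)$, run to $v$, cross $e(v)$, and descend to leaves through different children. The other two do the same at $v'$. A path that ends at a pruned cherry is continued to one of its two leaves. Each of the $k+4$ paths joins a leaf in the state $0$ to a leaf in the state $a$. The edges $e(v)$ and $e(v')$ lie on two paths each, and every other edge lies on at most one.

Thus every extension has weight at least $k+4$. Equality requires that each path has exactly one changed edge, and that each changed edge lies on as many paths as its weight. In particular, no heavy edge other than $e(v),e(v')$ is changed. The two pruned edges at a cherry can only be changed together, so they are not changed either. Hence the nodes of $T'$ that are not below $e(v)$ or $e(v')$ have a common state, which must be $0$ or $a$.

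If this state is $a$, each path is changed at its end in the state $0$, and we get the term $A$. If it is $0$, the first $k$ paths are changed at their other ends, which gives $A'$. The nodes of $T'$ below $e(v)$ also have a common state. Either it is $a$, and $e(v)$ is changed, or it is $0$, and all pendant edges of $T'$ below $e(v)$ are changed. The second case occurs only when there are two such edges. As in \eqref{heavy}, the two cases add up to a multiple of $\tilde y_{e(v),1}$. The same holds for $v'$.
\end{proof}

\subsection{Counting the maxima}

\begin{Lemma}\label{many}
For $1\le b\le n/4-1$, there are data with at most $2ln+n2^{b-1}$ distinct patterns for which $\ell_u$ has at least $2^{(b-1)N}$ nondegenerate local maxima.
\end{Lemma}
\begin{proof}
Let $q$ be a large square integer. For a light edge $e$, put $x^*_{e,\alpha}=q^{2^j}$ if $e$ is the pendant edge of $T'$ at the marked end of $\Gamma_j$, and $x^*_{e,\alpha}=1$ otherwise.

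Consider a pair $(v,v')$. Fix the states at the ends of all paths except $\Gamma_0,\dots,\Gamma_{b-1}$. For the $2^b$ resulting pair patterns, $A(x^*)/A'(x^*)=\gamma q^i$, where $\gamma>0$ depends only on $k$, and $i=\sum_j\pm2^j$ runs through the odd integers between $-2^b$ and $2^b$. We keep the $2^{b-1}$ patterns with $i>0$ and put $r_i=(\gamma q^i)^{1/2}$. Consecutive numbers $r_i$ have the ratio $q$.

Let $\beta$ be the least integer such that $\beta\ge1+\beta_{e,\alpha}(x^*)$ for all $e,\alpha$. We take the following multiplicities, which for now may be real:
\begin{itemize}
\item $\eps^{-2}$ for the constant pattern;
\item $\eps^{-1}\nu_\alpha x^*_{e,\alpha}$ for $\sigma(e,\alpha)$, if $e$ is light;
\item $\nu_\alpha\beta$ for $\sigma(e,\alpha)$, if $e$ is heavy and $(e,\alpha)$ is not one of the $(e(v),1)$, $(e(v'),1)$;
\item $4\nu_1r_i$ for the pair pattern with the exponent $i$, for each of the $N$ pairs.
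\end{itemize}
By \eqref{const}, \eqref{light}, \eqref{heavy} and Lemma~\ref{pair},
$$\ell_u=\mathrm{const}+\eps^{-1}F(x)+H(x,y)+O(\eps),\qquad F(x)=\sum_{e,\alpha}\nu_\alpha\big(x^*_{e,\alpha}\log x_{e,\alpha}-x_{e,\alpha}\big).$$
The function $F$ has a nondegenerate maximum at $x^*$. Up to a constant, $H(x^*,y)$ is a sum of functions of disjoint sets of variables. Each $(e,\alpha)$ from the third item contributes $\nu_\alpha(\beta\log\tilde y_{e,\alpha}-\tilde y_{e,\alpha})$. This function has a nondegenerate maximum at $\tilde y_{e,\alpha}=\beta$, where $y_{e,\alpha}\ge1$.

For a pair, write $\tilde y_{e(v),1}=s\exp(\eta)$ and $\tilde y_{e(v'),1}=s\exp(-\eta)$. The pair contributes
$$2\nu_1\Big(2\sum_ir_i\log(r_i^2+s^2)-s\cosh\eta\Big).$$
For each $s$, this has a nondegenerate maximum in $\eta$ at $\eta=0$. There its derivative in $s$ is
$$2\nu_1\Big(\sum_i\frac{4r_is}{r_i^2+s^2}-1\Big).$$
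On the interval $[2r_i,8r_i]$, the $i$-th summand decreases from $8/5$ to $32/65$, and its derivative in $\log s$ is bounded above by a negative absolute constant. The other summands, as well as their derivatives in $\log s$, add up to $O(1/q)$. So for large $q$, each of these $2^{b-1}$ disjoint intervals contains a nondegenerate maximum. No marked leaf lies below $e(v)$ or $e(v')$, so $\beta_{e(v),1}(x^*)$ and $\beta_{e(v'),1}(x^*)$ do not depend on $q$. Since $s\ge2(\gamma q)^{1/2}$, both $y$-coordinates are at least one for large $q$.

Thus $H(x^*,\cdot)$ has $2^{(b-1)N}$ nondegenerate local maxima $y^*$ with positive coordinates. The map
$$\Psi(\eps,x,y)=(\eps\,\partial_x\ell_u,\ \partial_y\ell_u)$$
is analytic at $\eps=0$, where it equals $(\partial_xF,\partial_yH)$. It vanishes at $(0,x^*,y^*)$. Its Jacobian in $(x,y)$ is block triangular there, with the negative definite blocks $\partial_x^2F$ and $\partial_y^2H$. By the implicit function theorem, for small $\eps>0$ the function $\ell_u$ has a critical point near each $(x^*,y^*)$. Its Hessian at this point is
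\begin{equation}\label{hessian}
\begin{pmatrix}\eps^{-1}\partial_x^2F(x^*)+O(1)&O(1)\\ O(1)&\partial_y^2H(x^*,y^*)+O(\eps)\end{pmatrix},
\end{equation}
which is negative definite for small $\eps$. Finally, we perturb the nonzero multiplicities to rational numbers and clear denominators. The nondegenerate maxima persist.
\end{proof}

\begin{Lemma}\label{sites}
For a group-based model, one can take $q$ to be an absolute constant in the proof of Lemma~\ref{many}, and one can choose the data with at most $K^{O(1)}$ sites, where $K=nq^{2^b}$.
\end{Lemma}
\begin{proof}
Every extension contributes to $P_\sigma$ a monomial with the coefficient one. So $\gamma=1$ and $\beta_{e(v),1}(x^*),\beta_{e(v'),1}(x^*)\le1$, and $q$ need not depend on the tree. All multiplicities are integers as soon as $1/\eps$ is an integer. It remains to show that $1/\eps=K^{O(1)}$ suffices. In this proof, all constants are independent of the tree and of $b$.

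The coordinates of $(x^*,y^*)$ lie between $1$ and $K^{O(1)}$, and any product of coordinates of $x^*$ belonging to distinct edges is at most $K$. Consider the complex polydisc of radius $1/(100n)$ around $(x^*,y^*)$. A monomial has fewer than $2n$ factors, so its relative change on the polydisc is less than $1/10$. Hence, for each pattern that we use, the lowest coefficient of $P_\sigma$ in $\eps$ has real part at least $1/2$.

Suppose that the weight of an extension exceeds the minimum by $j\ge1$. Then it changes $O(j)$ heavy or pruned edges. This is clear for constant and split patterns. For pair patterns it follows from the proof of Lemma~\ref{pair}: each changed heavy edge other than $e(v),e(v')$, and each changed pair of pruned edges, adds at least one to the excess. The extension is determined by these edges, the states at their ends, and the state of the root. So there are $n^{O(j)}$ such extensions, and each of their monomials is at most $K^{O(j)}$ on the polydisc.

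It follows that there is a constant $c_1$ such that $\log(\eps^{-w}p_\sigma)$, with $w$ the minimal weight, is holomorphic and bounded by $K^{O(1)}$ for $|\eps|\le K^{-c_1}$ and $(x,y)$ in the polydisc. By Cauchy's estimates, the derivatives of $\Psi$ of order at most two are bounded by $K^{O(1)}$ after halving the radii. The inverses of $\partial_x^2F$ and $\partial_y^2H$ at $(x^*,y^*)$ are also bounded by $K^{O(1)}$, as one sees from their explicit blocks of size one and two. So the contraction argument in the implicit function theorem applies for $\eps\le K^{-c_2}$, with $c_2$ a large constant. It gives a critical point at distance at most $\eps K^{O(1)}$ from $(x^*,y^*)$, and the constants in \eqref{hessian} are $K^{O(1)}$. After enlarging $c_2$, these points are distinct and their Hessians are negative definite.
\end{proof}

\begin{Theorem}\label{thm:max}
Fix a group-based model, or a time-reversible model with positive rates. There are constants $c_0,C_0>0$ such that, on every trivalent tree with $n\ge C_0$ leaves, the largest number of strict local maxima of $\ell_u$ over all data $u$ lies between $2^{c_0n^2}$ and $2^{C_0n^2}$.
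\end{Theorem}
\begin{proof}
The lower bound is Lemma~\ref{many} with $b=\lfloor n/4\rfloor-1$.

For the upper bound, take finitely many strict local maxima. Surround them by disjoint closed balls, such that $\ell_u$ is smaller on the boundary of each ball than at its centre. After a small linear function is added to $\ell_u$, each ball still contains a critical point. By Sard's theorem, this function can be chosen so that all critical points are nondegenerate. For a group-based model and data with $m$ distinct patterns, Lemma~\ref{bezout} bounds their number by
\begin{equation}\label{patterns}
\big((m+1)|E|\big)^{d}.
\end{equation}
This is $2^{O(n^2)}$, because $m\le\kappa^n$.

For a time-reversible model we use a theorem of Khovanskii \cite{Kh}. Consider $d$ equations in $z\in\RR^d$, given by polynomials of degree at most $D$ in $z$ and in $s$ exponentials of real linear forms in $z$. The theorem says that they have at most $2^{s(s-1)/2}D^d(dD+1)^s$ nondegenerate real solutions. The matrix $Q$ is diagonalizable with real eigenvalues. So the $p_\sigma$ and their derivatives are polynomials of degree at most $|E|$ in $s=\kappa|E|$ such exponentials. After clearing denominators, the critical equations have degree at most $D=\kappa^n|E|$, and the bound is again $2^{O(n^2)}$.
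\end{proof}

\begin{Corollary}\label{cor:max}
Fix a group-based model. There are constants $c_0,C_0>0$ such that the following holds on every trivalent tree with $n\ge C_0$ leaves.
\begin{enumerate}
\item For $n^2\le m\le\kappa^n$, the largest number of strict local maxima for data with at most $m$ distinct patterns lies between $m^{c_0n}$ and $m^{C_0n}$.
\item For $n^{C_0}\le k\le2^{2^n}$, there are data with at most $k$ sites and at least $(\log k)^{c_0n}$ strict local maxima.
\end{enumerate}
\end{Corollary}
\begin{proof}
(1) The upper bound is \eqref{patterns}. For the lower bound, apply Lemma~\ref{many} with the largest $b\le n/4-1$ such that $n2^b\le m$. Since $m/n\ge\sqrt m$ and $\log m=O(n)$, we have $b-1=\Omega(\log m)$.

(2) Apply Lemmas~\ref{many} and~\ref{sites} with the largest $b\le n/4-1$ such that $q^{2^b}\le k^{1/C_0}$. Then $K\le k^{2/C_0}$, so for large $C_0$ there are at most $k$ sites. For large $n$ we have $b-1=\Omega(\log\log k)$, and we enlarge $C_0$ accordingly in the statement.
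\end{proof}

\begin{Remark}
The maxima in Lemma~\ref{many} can be placed arbitrarily close to $z=0$. For a group-based model, the map $p$ is injective near this point by Lemma~\ref{fourier}. So these maxima give different distributions, and they do not arise from relabelling the hidden states. We have not determined the best constants in Theorem~\ref{thm:max}, nor the true growth of the number of local maxima in terms of the number of sites.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BW} W.~Buczy\'nska and J.~A.~Wi\'sniewski, \emph{On geometry of binary symmetric models of phylogenetic trees}, J. Eur. Math. Soc. 9 (2007).

\bibitem{CHKS} F.~Catanese, S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. 128 (2006).

\bibitem{CHHP} B.~Chor, M.~D.~Hendy, B.~R.~Holland and D.~Penny, \emph{Multiple maxima of likelihood in phylogenetic trees: an analytic approach}, Mol. Biol. Evol. 17 (2000).

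\bibitem{CLR} D.~Clancy Jr., H.~Lyu and S.~Roch, \emph{Likelihood landscape of binary latent model on a tree}, arXiv:2501.17622.

\bibitem{DM} V.~Dinh and F.~A.~Matsen IV, \emph{The shape of the one-dimensional phylogenetic likelihood function}, Ann. Appl. Probab. 27 (2017).

\bibitem{DV1} R.~A.~Dinu and M.~Vodi\v{c}ka, \emph{Phylogenetic degrees for claw trees}, arXiv:2303.16812.

\bibitem{DV2} R.~A.~Dinu and M.~Vodi\v{c}ka, \emph{Phylogenetic degrees for Jukes--Cantor model}, arXiv:2405.20184.

\bibitem{Er} P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945).

\bibitem{ES} S.~N.~Evans and T.~P.~Speed, \emph{Invariants of some probability models used in phylogenetic inference}, Ann. Statist. 21 (1993).

\bibitem{FG} M.-H.~Foroughmand-Araabi and S.~Goliaei, \emph{Small maximum likelihood on fixed Cavender--Farris--Neyman trees: an approximation scheme and limits to fully polynomial approximation}, arXiv:2611.15784.

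\bibitem{GGS} L.~D.~Garc\'ia Puente, M.~Garrote-L\'opez and E.~Shehu, \emph{Computing algebraic degrees of phylogenetic varieties}, arXiv:2210.02116.

\bibitem{GR} E.~Gross and J.~I.~Rodriguez, \emph{Maximum likelihood geometry in the presence of data zeros}, arXiv:1310.4197.

\bibitem{HKS} S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels, \emph{Solving the likelihood equations}, Found. Comput. Math. 5 (2005).

\bibitem{Huh} J.~Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013).

\bibitem{Kh} A.~G.~Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem{Od} A.~M.~Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988).

\bibitem{St} M.~Steel, \emph{The maximum likelihood point for a phylogenetic tree is not unique}, Syst. Biol. 43 (1994).

\bibitem{TS} C.~Tuffley and M.~Steel, \emph{Links between maximum likelihood and maximum parsimony under a simple model of site substitution}, Bull. Math. Biol. 59 (1997).

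\bibitem{Ue} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem{Zu} Yu.~A.~Zuev, \emph{Asymptotics of the logarithm of the number of threshold functions of the algebra of logic}, Soviet Math. Dokl. 39 (1989).

\end{thebibliography}

\end{document}
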